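# The incidence divisor is an alternating sum of resultants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in every characteristic, of Ross's theorem that the incidence locus in a product of Chow varieties supports a Cartier divisor computing intersection numbers. The local equations are explicit alternating products of Chow forms of joins. They glue because the Chow form of a triple join can be evaluated in two orders.

## 1. Introduction

Let $P\subset\mathbb P^N$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$, and let $a,b\ge0$ satisfy $a+b+1=n$. Write $\mathscr C_d(P)$ for the Chow variety of effective $d$-cycles, in the sense of Kollár [K].

Let $U\subset\mathscr C_a(P)\times\mathscr C_b(P)$ be the open set of disjoint pairs, and let $\overline U$ be its closure. Let $U'\subset\overline U$ be the union of those products $C=C_a\times C_b$ of irreducible components over which the universal cycles intersect properly. This means that
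$$I_C=\{(x,A,B)\in P\times C: x\in|A|\cap|B|\}$$
has dimension at most $\dim C-1$.

**Theorem 1.** *There is a Cartier divisor $D$ on $\overline U$ with the following properties.*

1. *$D$ is supported on $\overline U\setminus U$.*
2. *On the open set where $|A|\cap|B|$ is finite, $D$ is effective and its support is exactly the incidence locus. The restriction $D|_{U'}$ is effective outside a closed set of codimension at least two. Hence its Weil divisor is effective, and it pulls back to an effective Cartier divisor on the normalization of $U'$.*
3. *Let $T$ be the spectrum of a discrete valuation ring containing $k$, with generic point $\eta$. Let $g:T\to\overline U$ correspond to cycles $Z,W$ on $P\times T$, with $g(\eta)\in U$. Then the canonical rational section $s_D$ of $\mathcal O(D)$ satisfies*
$$\operatorname{ord}g^*s_D=\deg(Z\cdot W),$$
*where $Z\cdot W$ is the refined product of [F, §20.2], supported on the closed fibre.*

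**Previous work.** The theorem answers a question of Mazur and is due to Ross [R, Theorem 1.1]. The case $P=\mathbb P^n$ was known through the ruled join (see [R, §1]). Over $\mathbb C$, Wang [W] used the Archimedean height pairing to treat $(n-1)!$ times the incidence divisor. Barlet and Kaddar [BK] used Deligne cohomology to construct incidence divisors under a generic finiteness hypothesis.

Ross's proof is the only one I know in full generality. It descends a determinant line bundle along a proper hypercovering built from Hilbert schemes. It uses the moving lemma, $K$-theory, Grothendieck–Riemann–Roch, Serre's theorems on intersection multiplicities, and two companion papers.

**What is new.** The proof in §§2–5 works directly on the Chow varieties. Of the tools just listed it keeps only the cone construction from the moving lemma, which we prove. The key is the reciprocity law of Lemma 3(b), which makes the gluing a formal computation. No result of [R] is used.

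**The meaning of effectivity.** Ross words (2) as "the restriction of $D$ to $U'$ is an effective Cartier divisor". His proof begins by replacing $U'$ with its normalization, so it establishes the last assertion of (2). One could instead read his sentence as asking for regular local equations at every point of $U'$, including the non-normal ones. In §6 we show that this reading is false: in an explicit example, no divisor satisfying (1) and (3) has that property.

In §7 we recover the descent of the determinant bundle and extend $\mathcal O(D)$ to the whole product. Sections 6 and 7 are not needed for Theorem 1.

## 2. Chow forms and Chow varieties

We fix the degrees of all cycles. Fields and discrete valuation rings contain $k$. All components of a cycle over a discrete valuation ring are assumed to dominate the base.

Let $Z$ be an effective $d$-cycle in $\mathbb P^M$ over a field. Its *Chow form* $F_Z(u_0,\dots,u_d)$ is a nonzero polynomial in $d+1$ variable linear forms, defined up to a scalar. Its divisor is the push-forward to $(\check{\mathbb P}^M)^{d+1}$ of the incidence cycle
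$$\{(z,u):z\in Z,\ u_0(z)=\dots=u_d(z)=0\}.$$
It determines $Z$. We use three classical properties; see [K, §I.3]. The last two follow from the definition, because Gysin maps commute with proper push-forward [F, §§6.2, 20.1].

**(C1)** $F_{Z+Z'}=F_ZF_{Z'}$. Also, $F_Z(u)=0$ exactly when the $u_i$ have a common zero on $|Z|$.

**(C2)** Suppose $r\le d$ independent linear forms cut out a subspace $\Lambda$ meeting $Z$ properly. Substitute them into any $r$ slots of $F_Z$. The result is a Chow form of the cycle $Z\cdot\Lambda$ in $\Lambda$, applied to the restrictions of the remaining forms.

**(C3)** For $Z$ over a discrete valuation ring, scale $F_{Z_\eta}$ to a primitive polynomial $F_Z$. Its reduction is a Chow form of the special fibre. If independent forms $u_0,\dots,u_d$ over $k$ cut out a subspace $\Lambda$ missing $Z_\eta$, then $\operatorname{ord}F_Z(u)=\deg(Z\cdot\Lambda)$.

For $X\subset\mathbb P^M$, the Chow variety $\mathscr C_d(X)$ is the seminormalization of the reduced projective scheme of Chow forms of cycles on $X$ [K, §§I.3–I.4]. Its $K$-points are the cycles over $\overline K$ whose Chow form is defined over $K$. The set $\{(x,Z):x\in|Z|\}$ is closed, so disjointness is an open condition. We need two more standard facts.

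**(C4)** If the Chow form of a cycle over $\overline K$ is defined over $K$, then $K$ is the intersection of the fields $K\subset E\subset\overline K$ over which the cycle is defined [K, I.4.5].

**(C5)** Products of seminormal $k$-schemes of finite type are seminormal [GT, §5]. A proper bijection from a reduced scheme to a seminormal one is an isomorphism if it induces isomorphisms on all residue fields. A morphism from a seminormal scheme lifts to the seminormalization of its target.

A *projection* is a tuple $p$ of $n+1$ linear forms over $k$ with no common zero on $P$. It defines a finite flat map $p:P\to\mathbb P^n$. For an effective cycle $B$ on $P$, the *residual cycle*
$$B^p=p^*p_*B-B$$
is effective. The *join* $Z\#Z'\subset\mathbb P^{M+M'+1}$ of cycles in $\mathbb P^M$ and $\mathbb P^{M'}$ is the cycle whose affine cone is the product of their affine cones. It is bilinear, of dimension $\dim Z+\dim Z'+1$.

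The next lemma is of a standard kind (compare [Fr]). We include the proof to cover positive characteristic.

**Lemma 2.** *The operations $p_*$, $p^*$, $B\mapsto B^p$ and $\#$ define morphisms of Chow varieties.*

*Proof.* Let $\Phi$ be one of them, and let $S$ be its source, a Chow variety or a product of two. The values of $\Phi$ have fixed degree, and $\Phi$ commutes with field extension and specialization [F, §20.3]. For $s\in S(K)$, let $\varphi(s)\in\mathbb P(\overline K)$ be the Chow form of $\Phi(s)$, where $\mathbb P$ is the appropriate projective space of forms.

The point $\varphi(s)$ is $K$-rational. For the operations in one variable this follows at once from (C4). For $s=(Z,Z')$, consider fields $K\subset E\subset E'\subset\overline K$ with $Z$ defined over $E$ and $Z'$ defined over $E'$. Then $\varphi(s)$ is $E'$-rational. Intersect first over all $E'$ and then over all $E$, using (C4).

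Let $\Gamma\subset S\times\mathbb P$ be the reduced closure of the points $(\xi,\varphi(\xi))$, where $\xi$ runs over the generic points of $S$. Every other point of $\Gamma$ is a specialization of one of these along a discrete valuation ring. Enlarge the ring so that the cycles are defined over its fraction field. Since $\Phi$ commutes with specialization, (C3) shows that the point has the form $(s,\varphi(s))$.

Thus $\Gamma\to S$ is a proper bijection with trivial residue field extensions. By (C5) it is an isomorphism, and the resulting morphism $\varphi$ lifts to the target Chow variety. ∎

From now on, $S$ is a reduced $k$-scheme of finite type, and a *family* over $S$ is a morphism from $S$ to a Chow variety. Identities between families are meant pointwise. Two families are *generically disjoint* if they are disjoint at every generic point of $S$.

Locally on $S$, a family $Z$ has a *local Chow form*. This is a polynomial with coefficients in $\mathcal O_S$ whose value at each point $s$ is a Chow form of $Z_s$. **It is unique up to a unit**, because $S$ is reduced: the $2\times2$ minors of two such coefficient vectors vanish at every point, and therefore vanish.

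## 3. Resultants and reciprocity

Use coordinates $z$ on $\mathbb P^N$ and $y$ on $\mathbb P^n$. For a projection $p$, let $\Lambda_p\subset\mathbb P^{N+n+1}$ be cut out by the $n+1$ linear forms $y-p(z)$. Identify $\Lambda_p$ with $\mathbb P^N$ by $z$. For effective cycles $Z$ on $P$ and $V$ on $\mathbb P^n$, over a field or a discrete valuation ring, we have
$$|Z\#V|\cap\Lambda_p=|Z|\cap p^{-1}|V|,\qquad (Z\#V)\cdot\Lambda_p=Z\cdot p^*V. \tag{3.1}$$

The first equality holds because $p$ has no zero on $P$. For the second, we may work in the open set $\{p(z)\ne0,\ y\ne0\}$. This is a $\mathbb G_m$-bundle over $O\times\mathbb P^n$, where $O=\{p\ne0\}\subset\mathbb P^N$. On it, $Z\#V$ is the pullback of $Z\times V$, and $\Lambda_p$ maps isomorphically onto the graph of $p:O\to\mathbb P^n$. So both sides equal the refined intersection of $Z\times V$ with that graph [F, Proposition 6.5(b), §§8.1, 20.2].

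Let $A$ and $V$ be families on $P$ and $\mathbb P^n$ with $\dim A+\dim V=n-1$. Suppose $A$ and $p^*V$ are generically disjoint. The family $A\#V$ has dimension $n$, so its local Chow forms take $n+1$ arguments. Define
$$\operatorname{Res}_p(A,V)=\operatorname{div}F_{A\#V}\bigl(y-p(z)\bigr).$$
By (C1) and (3.1), this is an effective Cartier divisor on $S$. Its support is the set where $A$ meets $p^*V$.

**Lemma 3.** *The following hold whenever all the resultants in them are defined.*

*(a) (Additivity.) If $\sum m_iA_i=0$ with $m_i\in\mathbb Z$, then $\sum m_i\operatorname{Res}_p(A_i,V)=0$.*

*(b) (Reciprocity.) For projections $p,q$ and families $V,V'$ on $\mathbb P^n$,*
$$\operatorname{Res}_p(q^*V',V)=\operatorname{Res}_q(p^*V,V').$$

*(c) (Orders.) Let $g:T\to S$ be a morphism from the spectrum of a discrete valuation ring. Suppose $g^*A$ and $g^*V$ correspond to cycles $Z$ and $\widetilde V$ over $T$, and that $Z$ and $p^*\widetilde V$ are generically disjoint. Then*
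$$\operatorname{ord}g^*\operatorname{Res}_p(A,V)=\deg(Z\cdot p^*\widetilde V).$$

*Proof.* (a) By (C1), the polynomials $\prod_{m_i>0}F_{A_i\#V}^{m_i}$ and $\prod_{m_i<0}F_{A_i\#V}^{-m_i}$ are, at every point, Chow forms of the same cycle. Hence they differ by a unit.

(b) The triple join $V'\#P\#V$, in coordinates $(x,z,y)$, has dimension $2n+1$. Let $F$ be a local Chow form for it, and consider the regular function
$$f=F\bigl(x-q(z),\ y-p(z)\bigr).$$
Apply (3.1) with $Z=P$. It shows that, at every point of $S$, the equations $y=p(z)$ cut the triple join properly, in the cycle $V'\#p^*V$. By (C2), the polynomial $F(\,\cdot\,,y-p(z))$ in linear forms of $(x,z)$ is therefore a local Chow form of $V'\#p^*V$. So $f$ is a local equation of $\operatorname{Res}_q(p^*V,V')$.

Substituting $x-q(z)$ first shows in the same way that $f$ is a local equation of $\operatorname{Res}_p(q^*V',V)$.

(c) This is (C3) together with (3.1). ∎

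## 4. Moving by cones

This section is the cone construction of Chow's moving lemma [C, Ro], in the easy case where the expected intersection is empty.

Let $B$ be a family of $d$-cycles on $P$, with $d\le n-1$. A *test* is a pair $(s,Y)$, where $s\in S$ and $Y$ is a closed subset of $P_{\overline{\kappa(s)}}$ of dimension at most $n-1-d$.

**Lemma 4.** *Given finitely many tests, a general projection $p$ satisfies the following for each of them.*

*(a) $Y\cap|p^*p_*B_s|=Y\cap|B_s|$.*

*(b) $|B_s^p|$ contains no irreducible component of $Y\cap|B_s|$.*

*Proof.* Extend scalars to an algebraically closed field containing all the $\kappa(s)$. The $k$-points remain dense in the space of tuples $p$. It is therefore enough to find, for each test, a nonempty open set of suitable $p$.

Choose a closed point $x$ on each component of $Y\cap|B_s|$. The following closed subsets of $\mathbb P^N$ have dimension at most $n$:

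- the variety $P$;
- the embedded tangent spaces of $P$ at the chosen points;
- the closure of the union of the lines joining a point of $Y$ to a different point of $|B_s|$.

So $n+1$ general linear forms $p$ have no common zero on any of them. Then $p$ is étale at each chosen point. Moreover, a point of $Y$ and a point of $|B_s|$ have the same image only if they are equal. This gives (a).

For (b), we show that $p^*p_*X=X$ near each chosen $x$, for every component $X$ of $B_s$. If $x\notin X$, then $p(x)\notin p(X)$, and both sides vanish near $x$.

If $x\in X$, the fibre of the finite map $X\to p(X)$ over $p(x)$ is the single reduced point $x$. So this map is an isomorphism over a neighbourhood of $p(x)$, and $p_*X=p(X)$. Its local inverse is a section through $x$ of $p^{-1}p(X)\to p(X)$, which is étale at $x$. Hence $p^{-1}p(X)=X$ as schemes near $x$. Thus $x\notin|B_s^p|$. ∎

Apply the lemma $n$ times, putting $B_0=B$, $V_j=p_{j*}B_{j-1}$ and $B_j=p_j^*V_j-B_{j-1}$. These are families by Lemma 2. At each step the intersection with $Y$ drops in dimension, until it is empty. We obtain
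$$B=\sum_{j=1}^n(-1)^{j-1}p_j^*V_j+(-1)^nB_n, \tag{4.1}$$
where, for every test,
$$Y\cap|B_{n,s}|=\emptyset,\qquad Y\cap|p_j^*V_{j,s}|\subset Y\cap|B_s|. \tag{4.2}$$

## 5. Proof of Theorem 1

Let $A,B$ be generically disjoint families over $S$, of dimensions $a,b$. A *presentation* of $B$ is an identity
$$B=\sum_j m_j\,p_j^*V_j+\sum_l n_lQ_l,\qquad m_j,n_l\in\mathbb Z, \tag{5.1}$$
in which all the families $p_j^*V_j$ and $Q_l$ are generically disjoint from $A$. Its *domain* is the open set where $A$ misses every $Q_l$. Its *divisor* is $\sum m_j\operatorname{Res}_{p_j}(A,V_j)$.

**Proposition 5.** *There is a unique Cartier divisor $D(A,B)$ on $S$ that agrees with the divisor of every presentation on the domain of that presentation.*

*Proof.* Given $s\in S$, apply (4.1) with the tests $(t,|A_t|)$, where $t$ is $s$ or a generic point of $S$. By (4.2), this is a presentation whose domain contains $s$. So the domains cover $S$.

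It remains to compare two presentations. By subtracting them, we reduce to the following claim: if
$$0=\sum_j m_j\,p_j^*V_j+\sum_l n_lQ_l \tag{5.2}$$
is a presentation whose domain contains $s$, then its divisor vanishes near $s$.

Now move $A$. Use the tests $(t,|p_j^*V_{j,t}|)$ and $(t,|Q_{l,t}|)$, where again $t$ is $s$ or a generic point. We obtain
$$A=\sum_i e_i\,q_i^*V_i'\pm A',\qquad e_i=\pm1.$$
By (4.2), every term on the right is generically disjoint from every $p_j^*V_j$ and every $Q_l$. At $s$, the cycle $A'$ misses every $p_j^*V_j$, and each $q_i^*V_i'$ misses every $Q_l$. Hence, near $s$,
$$
\begin{aligned}
\sum_j m_j\operatorname{Res}_{p_j}(A,V_j)
&=\sum_{i,j}e_im_j\operatorname{Res}_{p_j}(q_i^*V_i',V_j)
&&\text{(additivity; $A'$ misses $p_j^*V_j$)}\\
&=\sum_{i,j}e_im_j\operatorname{Res}_{q_i}(p_j^*V_j,V_i')
&&\text{(reciprocity)}\\
&=-\sum_{i,l}e_in_l\operatorname{Res}_{q_i}(Q_l,V_i')
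&&\text{(additivity and (5.2))}\\
&=0
&&\text{($Q_l$ misses $q_i^*V_i'$).}
\end{aligned}
$$
This proves the claim. ∎

Take $S=\overline U$ with its two tautological families, and put $D=D(A,B)$.

**Proof of (1).** The presentation $B=B$, with no terms $p_j^*V_j$, has domain $U$ and divisor $0$.

**Proof of (2).** Suppose $|A_s|\cap|B_s|$ is finite. Apply Lemma 4 once, with the tests $(t,|A_t|)$ for $t$ equal to $s$ or a generic point. Then $B=p^*p_*B-B^p$ is a presentation whose domain contains $s$. On this domain $D=\operatorname{Res}_p(A,p_*B)$. This divisor is effective, and its support in the domain is exactly the set where $A$ meets $B$.

For a component $C$ of $U'$ we have $\dim I_C\le\dim C-1$. So the closed set over which $I_C\to C$ has infinite fibres has codimension at least two. The remaining assertions follow, because a rational function on a normal variety is regular if it is regular in codimension one.

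**Proof of (3).** Apply (4.1) with the tests $(t,|A_t|)$, where $t$ runs over $g(T)$ and the generic points of $\overline U$. This gives a presentation whose domain contains $g(T)$, and each $p_j^*V_j$ misses $A$ at $g(\eta)$. The same operations applied to $W$ give an identity of cycles on $P\times T$,
$$W=\sum_j(-1)^{j-1}p_j^*\widetilde V_j+(-1)^nW_n.$$
Here $\widetilde V_j$ corresponds to $g^*V_j$, and $W_n$ is disjoint from $Z$. By Lemma 3(c),
$$\operatorname{ord}g^*s_D=\sum_j(-1)^{j-1}\deg(Z\cdot p_j^*\widetilde V_j)=\deg(Z\cdot W).$$
This completes the proof of Theorem 1. ∎

## 6. The normalization in (2) is necessary

**Proposition 6.** *Let $P$ be the blow-up of $\mathbb P^3$ at two points, and let $a=b=1$. If a Cartier divisor $D$ on $\overline U$ satisfies (1) and (3), then at some point of $U'$ the divisor $D|_{U'}$ has no regular local equation.*

*Proof.* Use coordinates $[x_0:x_1:y]$ with $y=(y_1,y_2)$. Blow up $o_0=[1:0:0]$ and $o_1=[0:1:0]$, with exceptional planes $E_0,E_1$. Let $H$ be the pullback of the hyperplane class, and let $B$ be the strict transform of the line $y=0$.

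*Two components.* The point $B$ is isolated in $\mathscr C_1(P)$. Indeed, a cycle in the same connected component has degree zero on the base-point-free classes $H-E_0$ and $H-E_1$. The only curve contracted by both of these linear systems is $B$.

Let $C\subset\mathscr C_1(P)$ be the closure of the set of lines missing $o_0$ and $o_1$. It has dimension $4$. Let $C^{(2)}$ be the image of $C\times C$ under addition. It has dimension $8$. It is a component of $\mathscr C_1(P)$, because its dense subset of pairs of skew lines missing $o_0,o_1$ is defined by open conditions: having $H$-degree $2$, missing $E_0\cup E_1$, and not lying in a plane.

*Proper intersection.* A general member of $C$ misses $B$. So the part of $I_{C\times\{B\}}$ with finite fibres over $C$ has dimension at most $3$.

If $A\in C$ contains $B$, then $A-B$ has $H$-degree $0$ and $E_i$-degree $-1$. Thus $A=B+\ell_0+\ell_1$, where $\ell_i$ is a line in $E_i$. Since $A$ is a limit of connected curves, it is connected, so $\ell_i$ passes through $B\cap E_i$. Such $A$ form a set of dimension at most $2$.

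Hence $\dim I_{C\times\{B\}}\le3$, and $\dim I_{C^{(2)}\times\{B\}}\le7$. Therefore $C^{(2)}\times\{B\}\subset U'$.

*Two arcs.* Let $T=\operatorname{Spec}k[[t]]$. Take $v,w\in k[[t]]^2$ with nonzero reductions $\bar v,\bar w$ and with $\det(v,w)\ne0$. Let $L(v,w)\subset P\times T$ be the closure of the line
$$y=t(x_0v+x_1w).$$
It is the blow-up of $\mathbb P^1_T$ at the points $t=x_1=0$ and $t=x_0=0$. Its special fibre is
$$B+\ell_0(\bar v)+\ell_1(\bar w),$$
where $\ell_i(u)$ is the line cut on $E_i$ by the strict transform of the plane $y\in ku$.

On $\mathbb P^1_T$, the divisor $y_i=0$ is the closed fibre plus the divisor $x_0v_i+x_1w_i=0$. So the divisors $y_1=0$ and $y_2=0$ have intersection number $2+\operatorname{ord}\det(v,w)$. The curve $B$ is the complete intersection of the strict transforms of the planes $y_1=0$ and $y_2=0$. On $L(v,w)$, these cut out the pullbacks of those two divisors, each minus both exceptional curves. This lowers the intersection number by $2$, so
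$$\deg(L(v,w)\cdot B)=\operatorname{ord}\det(v,w).$$

Let $e_1,e_2$ be the standard basis of $k^2$. The two cycles
$$L(e_1,e_2)+L(e_2,e_1),\qquad L(e_1,e_1+te_2)+L(e_2,e_2+te_1)$$
have the same special fibre. Paired with $B$, they give two morphisms $T\to U'$ with the same closed point $s$ and with generic points in $U$. By (3), a local equation of $D$ at $s$ has order $0$ along the first and order $2$ along the second. If it were regular on $U'$ at $s$, it would be both nonzero and zero there. ∎

## 7. The line bundle

Two formal properties follow from Proposition 5.

First, $D(A,B)$ commutes with any base change $S'\to S$ that preserves generic disjointness. To see this, include the images of the generic points of $S'$ among the tests.

Second, any presentation (5.1) gives, on all of $S$,
$$D(A,B)=\sum m_j\operatorname{Res}_{p_j}(A,V_j)+\sum n_lD(A,Q_l).$$
To see this, substitute presentations of the $Q_l$.

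For arbitrary families $A,V$, let $\lambda(A,V)\in\operatorname{Pic}S$ be the pullback of $\mathcal O(1)$ by the Chow form of $A\#V$. It is the class of $\operatorname{Res}_p(A,V)$ whenever that divisor is defined. Apply (4.1) over the whole of $\mathscr C_a(P)\times\mathscr C_b(P)$, with tests that include $(t,|A_t|)$ for all generic points $t$. In $\operatorname{Pic}\overline U$ we get
$$[D]=\sum_j(-1)^{j-1}\lambda(A,V_j)+(-1)^n[D(A,B_n)]. \tag{7.1}$$
The right side is defined on the whole product. So **$\mathcal O(D)$ extends to $\mathscr C_a(P)\times\mathscr C_b(P)$**, as Ross suggests in [R, §1].

We now recover the descent of Ross's determinant bundle. We use the following from [KM, Chapter II]. On a reduced scheme, a generically acyclic perfect complex $\mathcal K$ has a Cartier divisor $\operatorname{Div}\mathcal K$ of class $\det\mathcal K$. This divisor is additive, vanishes where $\mathcal K$ is acyclic, and commutes with base changes that preserve generic acyclicity. Its multiplicity at a regular point of codimension one is the alternating sum of the lengths of the cohomology.

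**Proposition 7.** *Let $\mathcal F,\mathcal G$ be $S$-flat coherent sheaves on $P\times S$, with fibres of dimensions $a,b$. Suppose their fundamental cycles are given by a morphism $\pi=(A,B):S\to\overline U$. Put $\mathcal K(\mathcal G)=R\,\mathrm{pr}_{S*}(\mathcal F\otimes^L\mathcal G)$. Then $\det\mathcal K(\mathcal G)\cong\pi^*\mathcal O(D)$.*

*Proof. Step 1: pullbacks from $\mathbb P^n$.* Let $\mathcal V$ be an $S$-flat sheaf on $\mathbb P^n\times S$, with fibres of dimension at most $b$, whose $b$-cycles form a family $V$. Blow up $\mathbb P^{N+n+1}$ along $\{z=0\}\cup\{y=0\}$. Let $\beta$ be the blow-down and $\alpha$ the $\mathbb P^1$-bundle map to $\mathbb P^N\times\mathbb P^n$. The perfect complex $R\beta_*\alpha^*(\mathcal F\boxtimes\mathcal V)$ has fibres supported in dimension at most $n$, with $n$-cycles $A\#V$.

Pull this complex back to the incidence variety of §2, and push it forward to $(\check{\mathbb P}^{N+n+1})^{n+1}\times S$. Call the result $\mathcal E$. The divisors $\operatorname{Div}\mathcal E$ and $\operatorname{div}F_{A\#V}$ agree over the generic points of $S$, by the length formula and the definition of the Chow form. Both vanish at the generic point of every fibre. So they agree at all points of depth at most one, and hence are equal.

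By the description of $\Lambda_p$ following (3.1), the restriction of $\mathcal E$ to $\{y-p(z)\}\times S$ is $\mathcal K(p^*\mathcal V)$. Thus $\det\mathcal K(p^*\mathcal V)=\lambda(A,V)$. If $\mathcal F$ and $p^*\mathcal V$ have generically disjoint supports, we also get $\operatorname{Div}\mathcal K(p^*\mathcal V)=\operatorname{Res}_p(A,V)$.

*Step 2: moving sheaves.* Put $\mathcal G_0=\mathcal G$, and define $\mathcal G_j$ by
$$0\to\mathcal G_j\to p_j^*p_{j*}\mathcal G_{j-1}\to\mathcal G_{j-1}\to0.$$
These sheaves are $S$-flat, with $b$-cycles $B_j$. The proof of Lemma 4 applies to their supports. Indeed, the map on the right is an isomorphism at each chosen point $x$, since $p_j$ is étale there and $x$ is the only point of the support over $p_j(x)$. So (4.2) holds for these supports as well.

Additivity and Step 1 now show, near each point of $S$, that $\operatorname{Div}\mathcal K(\mathcal G)=D(A,B)$ when $\mathcal F$ and $\mathcal G$ have generically disjoint supports. This argument needs only that the fibres of $\mathcal G$ have dimension at most $b$.

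*Step 3: the general case.* Choose the general projections in (7.1) so that, in addition, $\mathcal F$ and $\mathcal G_n$ have disjoint supports at the generic points of $S$. Apply Step 1 to the middle terms of the exact sequences and Step 2 to $\mathcal G_n$. This expresses $\det\mathcal K(\mathcal G)$ as the pullback by $\pi$ of the right side of (7.1). ∎
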